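\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathsf L}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\begin{document}

\title[Systems of sets of lengths for Davenport constant five]{Systems of sets of lengths: \\ a short proof for Davenport constant five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Geroldinger, Schmid, and Zhong described the system of sets of lengths $\mathcal L(G)$ for the four abelian groups $G$ with Davenport constant five. We give a short proof of this description which takes from the literature only the list of the four groups. It rests on one exchange lemma, applied to a factorization which lies just below a gap and maximizes the sum of the squared lengths of its atoms. The original statement for the cyclic group of order five omits some sets, for instance $\{4,6,7,9\}$, and we prove it in corrected form. The other three statements are proved as they stand.
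\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Let $H$ be a cancellative monoid in which each nonunit is a product of atoms. The set of lengths $\LL(a)$ of an element $a$ records the numbers of atoms in its factorizations, and these sets form the system $\mathcal L(H)$. If $H$ is a transfer Krull monoid over an abelian group $G$ (for example, the monoid of nonzero integers of a number field with class group $G$), then $\mathcal L(H)$ is the system $\mathcal L(G)$ of the monoid of zero-sum sequences over $G$.

For groups with Davenport constant $\mathsf D(G)\le 4$ this system can be found in \cite[Section 7.3]{GHK}, and for $C_3\oplus C_3$ in \cite[Proposition 3.12]{GS16}. The main result of Geroldinger, Schmid, and Zhong \cite[Section 4]{GSZ} completes the case $\mathsf D(G)=5$ by treating $C_5$, $C_2\oplus C_4$, and $C_2^4$. For the two $2$-groups, their proof goes through the possible combinations of atoms type by type. It also draws on earlier results about sets of distances, the elasticities $\rho_k(G)$, half-factorial sets, sequences whose support is a subgroup, and sets of lengths over $C_5$. We know of no other proof. The recent computer-assisted determination of $\mathcal L(C_3^3)$ in \cite{GHZ} still refers to this one for $C_2\oplus C_4$.

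Here all four systems are determined without any of these results. They are stated in Theorem \ref{main}. For $C_5$ our answer differs from \cite[Theorem 4.3]{GSZ}, which is false as printed; a counterexample follows the theorem. In Section \ref{s3} one construction produces the intervals for all four groups. In Section \ref{s4} we consider a set of lengths with a gap, and among the factorizations just below the gap we choose one that maximizes the sum of the squared lengths of its atoms. Then no atom of this factorization has a term which is a sum of two terms of another atom that is no longer than it (atoms of length two aside). This rule replaces most of the case analysis. If the factorization has no atom of length five, one argument covers both $2$-groups. If it has one, we show in Section \ref{s5} that the sequence has such a special form that its set of lengths is given by a formula.

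Several ingredients come from earlier work. Choosing an extremal factorization below the first gap is an idea of \cite[proof of Theorem 4.8]{GSZ}, where a lexicographic order is used for $C_2^4$. Exchanges between two atoms appear there and in \cite[Lemmas 3.9 and 3.10]{GS16}. Also from \cite{GSZ} are Lemma \ref{basic}.1, the use of cross numbers over $C_2\oplus C_4$, and the lengthening of intervals by a factor $U(-U)$. Lemmas \ref{basic}.2 and \ref{atoms} and the $g$-norm are standard, and Step 1 of Subsection \ref{c5} parallels a computation over $C_6$ in \cite[Section 3]{GS21}. All of these facts are proved below.

\section{Background on sets of lengths}\label{s2}

We write $\N=\{1,2,\ldots\}$, $\N_0=\N\cup\{0\}$, and $[m,\ell]=\{x\in\Z\mid m\le x\le \ell\}$. For $L\subset\Z$ we put $n\cdot L=\{nx\mid x\in L\}$. A \emph{shift} of $L$ is a set $y+L$ with $y\in\N_0$.

\medskip\noindent
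{\bf Zero-sum sequences.}
Let $G$ be a finite abelian group and $G^\bullet=G\setminus\{0\}$. A sequence $S$ over $G$ is a finite multiset of elements of $G$, written as a product. It has length $|S|$, sum $\sigma(S)$, and support $\supp(S)$. Negating all terms gives $-S$, and $\Sigma_2(S)$ is the set of all $a+b$ with $ab\mid S$. An \emph{atom} is a minimal nonempty zero-sum sequence, and $\mathsf D(G)$ is the largest length of an atom. For a zero-sum sequence $A$, let $\LL(A)$ be the set of all $k$ such that $A$ is a product of $k$ atoms. The system $\mathcal L(G)$ consists of all these sets. Since $\LL(0^yA)=y+\LL(A)$, it is closed under shifts, and it suffices to study sequences over $G^\bullet$.

If $G=C_{n_1}\oplus\ldots\oplus C_{n_r}$ with $1<n_1\mid\ldots\mid n_r$, then $\mathsf D(G)\ge 1+\sum(n_i-1)$, with equality for $p$-groups \cite[Chapter 5]{GHK}. Hence the groups with $\mathsf D(G)=5$ are $C_3^2$, $C_5$, $C_2\oplus C_4$, and $C_2^4$. \emph{From now on $G$ is one of them, and no sequence has a term $0$.}

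We call atoms of length $2,3,4,5$ \emph{pairs}, \emph{triangles}, \emph{quadrangles}, and \emph{pentagons}. Atoms other than pairs are \emph{long}. A sequence is \emph{pair-free} if no pair divides it. Long atoms are pair-free, and every nonempty pair-free zero-sum sequence of length at most five is an atom. Two long atoms are \emph{linked} if one contains the negative of a term of the other. Note that cancelling a pair from a product of pairs leaves a product of pairs.

For $n\ge 3$ and $r\in\Z$, let $\Lambda_n(r)=\{r-(n-2)j\mid j\in\N_0,\ nj\le r\}$. This set is empty for $r<0$, and
\begin{equation}\label{lambda}
\Lambda_n(ns+u)=u+2s+(n-2)\cdot[0,s]\qquad\text{for } s\in\N_0,\ u\in[0,n-1].
\end{equation}

\begin{lemma}\label{basic}
Let $g\in G^\bullet$.
\begin{enumerate}
\item $\max\LL(g(-g)A)=1+\max\LL(A)$ for every zero-sum sequence $A$.
\item If $\ord(g)=n\ge3$ and $\alpha\equiv\beta \pmod n$, then
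\[
\LL\big(g^\alpha(-g)^\beta\big)=|\alpha-\beta|/n+\Lambda_n(\min\{\alpha,\beta\}).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
1. If $g$ and $-g$ lie in two different factors of a longest factorization, then the product of these factors is $g(-g)$ times a nonempty zero-sum sequence. So some longest factorization contains $g(-g)$.

2. The available atoms are $g^n$, $(-g)^n$, and $g(-g)$. If $\alpha\ge\beta$, say, then a factorization with $j$ factors $(-g)^n$ has $\beta-nj$ pairs and $j+(\alpha-\beta)/n$ factors $g^n$.
\end{proof}

\begin{lemma}\label{atoms}~
\begin{enumerate}
\item The long atoms over $C_5$ are $x^2(-2x)$, $x^3(2x)$, and $x^5$, where $x\ne0$.
\item The atoms of length at least four over $C_3^2$ are $g^2h(g-h)$ and $g^2h^2(g+h)$, where $(g,h)$ is a basis.
\item Let $G=C_2\oplus C_4$, let $2G=\{0,d\}$, and let $e,e'$ be the other two elements of order two. The long atoms are
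\[
dee',\quad g^2d,\quad gh(g+h),\qquad g^4,\quad g^2h^2,\quad g^2ee',\quad ghd(g-h),\qquad g^3h(g-h),
\]
where $g,h$ have order four and $h\ne\pm g$. Here $\{g+h,g-h\}=\{e,e'\}$.
\item Let $G=C_2^4$. If $U$ is a pentagon, then $\Sigma_2(U)=G^\bullet\setminus\supp(U)$. If $V$ is a quadrangle, then $\Sigma_2(V)\cup\{0\}$ is a subgroup of order four, and $\supp(V)$ is one of its nonzero cosets.
\end{enumerate}
\end{lemma}

\begin{proof}
1. A pair-free sequence has the form $x^i(2x)^j$, and it is an atom precisely for $(i,j)=(5,0),(3,1),(1,2),(0,5)$.

2. A pair-free sequence with at least four terms and no repetition consists of $g$, $h$, $\pm(g+h)$, and $\pm(g-h)$, and its sum is nonzero for each choice of signs. So our atom is $g^2S$, where $S$ has no term in $\langle g\rangle$ and $\sigma(S)=g$. If $|S|=2$, then $S=h(g-h)$. If $|S|=3$, then its terms lie in one coset of $\langle g\rangle$. They are neither all equal nor all distinct, since $\sigma(S)\neq0$. Thus $S=h^2(g+h)$.

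3. A long atom is $g^ih^jS$, where $i\ge j$, $i+j$ is even, and $S\mid dee'$. If $i+j=0$, then $S=dee'$. If $i+j=2$, then $S$ is the single term $ig+jh$ or consists of the other two elements of order two. If $i+j=4$, then $|S|\le1$, and $S$ is determined by its sum.

4. No proper nonempty subsequence of $U$ has sum zero, so the ten sums of two terms are distinct, nonzero, and outside $\supp(U)$. Further, $V=abc(a+b+c)$ with $a,b,c$ independent, and the subgroup is $\langle a+b,a+c\rangle$.
\end{proof}

\noindent
{\bf Exchanges.} The next lemma is our main tool. The operation in its first part will be called an \emph{exchange}.

\begin{lemma}\label{exchange}
Let $U$ and $V$ be atoms such that $U$ is long and $3\notin\LL(UV)$.
\begin{enumerate}
\item If $ab\mid U$ and $c=a+b$ is a term of $V$, then $U(ab)^{-1}c$ and $Vc^{-1}ab$ are atoms. In particular, $V$ is not a pentagon.
\item Let $V$ be a quadrangle and $U=SS'$ with $|S'|=3$. If $-\sigma(S)$ is a term of $V$, then $-V=\sigma(S)S'$. In particular, if $U$ and $V$ are linked quadrangles, then $V=-U$.
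\end{enumerate}
\end{lemma}

\begin{proof}
1. Replacing two terms of an atom by their sum gives an atom. Since $Vc^{-1}$ has no nonempty zero-sum subsequence, each atom in a factorization of $Vc^{-1}ab$ uses one of the two new terms. So there are at most two such atoms, and two would give $3\in\LL(UV)$.

2. Write $V=(-\sigma(S))V'$. Then $S(-\sigma(S))$ is an atom, so the zero-sum sequence $S'V'$ is not a product of two atoms. Having length six, it is a product of three pairs. As $S'$ and $V'$ are pair-free, $V'=-S'$.
\end{proof}

\section{Sets of lengths over groups with Davenport constant five}\label{s3}

We need the following families, each of which is closed under shifts:
\begin{align*}
\mathcal I&=\big\{\{0\},\{1\}\big\}\cup\big\{[m,\ell]\mid 2\le m\le\ell\le 5m/2\big\},\\
\mathcal I'&=\mathcal I\setminus\{[2,5]\},\qquad
\mathcal I''=\mathcal I'\setminus\{[2t+1,5t+2]\mid t\in\N\},\\
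\mathcal P_\delta&=\{y+2s+\delta\cdot[0,s]\mid y,s\in\N_0\}\qquad\text{for }\delta\in\{2,3\},\\
\mathcal E&=\{[m,\ell-2]\cup\{\ell\}\mid m+2\le\ell\le2m\}.
\end{align*}
Further, let $\mathcal M$ be the family of finite nonempty sets $L\subset\N$ with $|L|\le\min L$ whose successive distances alternate between $1$ and $2$, beginning with either. Thus $\mathcal M$ consists of the shifts of
\[
\{1\},\ \{2,3\},\ \{2,4\},\ \{3,4,6\},\ \{3,5,6\},\ \{4,5,7,8\},\ \{4,6,7,9\},\ \ldots
\]
Finally, put $F_{s,\ell}=\{2s\}\cup[2s+2,\ell]$.

\begin{theorem}\label{main}
We have
\begin{align*}
\mathcal L(C_3^2)&=\mathcal I,\\
\mathcal L(C_5)&=\mathcal I''\cup\mathcal P_3\cup\mathcal M,\\
\mathcal L(C_2\oplus C_4)&=\mathcal I'\cup\mathcal P_2\cup\mathcal E\cup\{y+F_{s,4s+1}\mid y\in\N_0,\ s\in\N\},\\
\mathcal L(C_2^4)&=\mathcal I'\cup\mathcal P_2\cup\mathcal P_3\cup\mathcal E\cup\mathcal M\cup\{y+F_{s,\ell}\mid y\in\N_0,\ 4s<\ell<5s\}.
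\end{align*}
\end{theorem}

\noindent
{\it Remark.} The first, third, and fourth equations are Theorems 4.1, 4.5, and 4.8 of \cite{GSZ}. Apart from sets with at most two elements, which we list more than once, the families $\mathcal L_i$ of that paper match ours as follows.
\[
\begin{array}{c|cccccc}
 &\text{intervals}&\mathcal P_2&\mathcal P_3&\mathcal E&\mathcal M&y+F_{s,\ell}\\ \hline
C_2\oplus C_4&\mathcal L_1\cup\mathcal L_2&\mathcal L_3& &\mathcal L_5& &\mathcal L_4\\
C_2^4&\mathcal L_1\cup\mathcal L_3&\mathcal L_4&\mathcal L_2&\mathcal L_5&\mathcal L_7\cup\mathcal L_8&\mathcal L_6
\end{array}
\]
In the last column the parameter $k$ of \cite{GSZ} is $\ell-2s-2$. For $C_5$, the list in \cite[Theorem 4.3]{GSZ} consists of $\mathcal I''$, $\mathcal P_3$, and those members of $\mathcal M$ which have at most three elements or have distances $2,1,\ldots,2,1$. This list is incomplete. Indeed, in a factorization of $g^8(-g)^{10}(2g)$ the term $2g$ lies in $g^3(2g)$ or in $(-g)^2(2g)$, so the set of lengths is $\{4,7\}\cup\{6,9\}$. That this set belongs to $\mathcal L(C_5)$ also follows from \cite[Proposition 3.6.1]{GS19}. The inclusion $\mathcal L(C_5)\subset\mathcal L(C_2^4)$ noted in \cite{GSZ} remains true.

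\medskip
We begin the proof with the intervals.

\begin{proposition}\label{intervals}
The intervals in $\mathcal L(G)$ are the members of $\mathcal I$ if $G=C_3^2$, of $\mathcal I'$ if $G$ is a $2$-group, and of $\mathcal I''$ if $G=C_5$.
\end{proposition}

\begin{proof}
{\bf Step 1.} The listed intervals occur.

In the notation of Lemma \ref{atoms}, each row below gives pentagons $U,U'$ and terms $ab\mid U$ whose sum $c$ is a term of $U'$.
\[
\begin{array}{c|ccc}
G&U&U'&a,\ b\\ \hline
C_5&g^5&(2g)^5&g,\ g\\
C_3^2&g^2h^2(g+h)&(-g)^2(-h)(g-h)^2&h,\ g+h\\
C_2\oplus C_4&g^3h(g-h)&(-g)^3h(g+h)&g,\ h\\
C_2^4&e_0e_1e_2e_3e_4&e_0e_1e_2(e_0+e_3)(e_0+e_4)&e_0,\ e_3
\end{array}
\]
By Lemma \ref{exchange}.1, $3\in\LL(UU')$. Put $T=ab(-c)$ and $U_1=U(ab)^{-1}c$. We use throughout that the elements of $\LL(A)$ lie between $|A|/5$ and $|A|/2$. Clearly $\LL(T(-T))=[2,3]$. The sequence $C=U(-U)c(-c)$ is also $U_1(-U_1)$ times two pairs, $T(-T)$ times three pairs, and a product of six pairs. So $\LL(C)=[3,6]$. The sequences $U(-U)T(-T)$ and $U(-U)U'(-U')$ are $C$ times two and four pairs respectively, and the second also has the lengths $\{2,3\}+\{2,3\}$. So their sets of lengths are $[4,8]$ and $[4,10]$.

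Over $C_5$, the sequence $U_1(-U_1)=T(-T)g(-g)$ gives $[2,4]$. In the other rows, $UU'$ is a product of three pairs and a quadrangle $W$, so $\LL(UU')=[2,4]$ by Lemma \ref{basic}.1. There $UU'(-W)$ is a product of seven pairs, among them the three distinct pairs $a(-a)$, $b(-b)$, $c(-c)$, whose product is $T(-T)$. Hence $\LL(UU'(-W))=[3,7]$.

The sequences $A$ found for $[2,4]$, $[3,7]$, $[4,8]$, and $[4,10]$ satisfy $\LL(A)=[m,\ell]$ with $m=\lceil|A|/5\rceil$ and $\ell\ge m+2$. For such an $A$,
\[
\LL(AU(-U))\supset[m,\ell]+\{2,5\}=[m+2,\ell+5].
\]
Equality holds by Lemma \ref{basic}.1 and because $m+2=\lceil(|A|+10)/5\rceil$, so we can iterate. Every member of $\mathcal I''$ is a shift of $\{0\}$, $[2,3]$, $[3,6]$, or of one of
\[
[2t+2,5t+4],\qquad[2t+4,5t+8],\qquad[2t+4,5t+10]\qquad(t\in\N_0),
\]
and hence occurs. For $G\ne C_5$ we also obtain $[2t+3,5t+7]$, and thus all of $\mathcal I'$. Over $C_3^2$ we have $\LL(U(-U))=[2,5]$. Here the length $3$ comes from $-g\in\Sigma_2(U)$ and Lemma \ref{exchange}.1, and the length $4$ from the triangle $gh(-g-h)$ and its negative.

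\smallskip\noindent
{\bf Step 2.} No other intervals occur.

If $\LL(A)=[m,\ell]$, then $2\ell\le|A|\le5m$, and $\ell=m$ when $m\le1$. So $\LL(A)\in\mathcal I$. If $\LL(A)=[2,5]$, then $A=U(-U)$ for a pentagon $U$. But $\LL(U(-U))=\{2,5\}$ over $C_5$ and $C_2^4$, where $\pm U$ are the only long atoms dividing it. Over $C_2\oplus C_4$ it equals $\{2,4,5\}$, by the direct computation \eqref{c24} below.

Finally, let $G=C_5$ and $\LL(A)=[2t+1,5t+2]$. If $|A|=10t+4$, then $A$ is a product of pairs, and also of pentagons and one quadrangle. Otherwise $|A|=10t+5$, and $A$ is a product of pentagons, and also of pairs and one triangle. In pairs and pentagons the multiplicities of $x$ and $-x$ agree modulo $5$ for all $x$. In triangles and quadrangles they do not, so both cases are impossible.
\end{proof}

\section{Sets of lengths with a gap}\label{s4}

Let $A$ be a zero-sum sequence for which $\LL(A)$ is not an interval, and let $k$ be the least element of $\LL(A)$ with $k+1\notin\LL(A)$. Then $\max\LL(A)\ge k+2$. A \emph{$k$-factorization} is a factorization of $A$ into $k$ atoms. Factors are counted with multiplicity, so that two factors may be the same atom. Since $k+1\notin\LL(A)$,
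\begin{equation}\label{gap}
\text{no product of $r$ factors of a $k$-factorization is a product of $r+1$ atoms.}
\end{equation}
Thus Lemma \ref{exchange} applies to a long factor and any other factor, and an exchange leads to another $k$-factorization. We call a $k$-factorization $U_1\cdot\ldots\cdot U_k$ \emph{critical} if $|U_1|^2+\ldots+|U_k|^2$ is as large as possible.

\begin{lemma}\label{critical}
Let $z$ be a critical factorization, $m$ the number of its long factors, and $B$ their product.
\begin{enumerate}
\item If $U,V$ are two long factors with $|U|\le|V|$, then no term of $V$ lies in $\Sigma_2(U)$. In particular, a triangle of $z$ is linked to no other long factor.
\item $\max\LL(B)\ge m+2$, and $z$ has two factors of length at least four.
\item If $G$ is a $2$-group, then $z$ has two linked factors.
\end{enumerate}
\end{lemma}

\begin{proof}
1. An exchange would replace the lengths $|U|,|V|$ by $|U|-1,|V|+1$, which increases the sum of squares. For a triangle $U$ we have $\Sigma_2(U)=-\supp(U)$.

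2. Lemma \ref{basic}.1 gives $k+2\le\max\LL(A)=k-m+\max\LL(B)$. If two factors are linked, both have length at least four by 1. Otherwise $B$ is pair-free, so $|B|\ge3(m+2)$, and at least three factors have length at least four.

3. Assume that $B$ is pair-free. If $G=C_2^4$, then $3(m+2)\le|B|\le\min\{5m,15\}$. So the long factors are three disjoint pentagons, contradicting 1.\ and Lemma \ref{atoms}.4.

If $G=C_2\oplus C_4$, then the terms of order four in $B$ lie in a set $\{g,h\}$ with $h\ne\pm g$, and $g-h$ occurs at most once in $B$. Consider the cross number, that is, the sum of the reciprocal orders of the terms. By Lemma \ref{atoms}.3, an atom dividing $B$ has cross number $3/2$ if it contains $g-h$, and $1$ otherwise. So all factorizations of $B$ have the same length, contradicting 2.
\end{proof}

\begin{proposition}\label{even}
Let $G$ be $C_2\oplus C_4$ or $C_2^4$.
\begin{enumerate}
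\item If a critical factorization $z$ of $A$ has no pentagon, then $\LL(A)\in\mathcal E\cup\mathcal P_2$.
\item $\mathcal E\subset\mathcal L(G)$.
\end{enumerate}
\end{proposition}

\begin{proof}
1. By Lemmas \ref{critical} and \ref{exchange}.2, $z$ has two factors $V$ and $-V$ which are quadrangles. If $G=C_2^4$, put $K=\Sigma_2(V)\cup\{0\}$ and $X=\supp(V)$. If $G=C_2\oplus C_4$, then $V\ne ghd(g-h)$ by Lemma \ref{critical}.1, because $g+d=-g$. So $V$ is $g^4$, $g^2h^2$, or $g^2ee'$, and we put $K=\{0,d\}$ and $X=\{g,-g\}$. In both groups the following holds.
\begin{itemize}
\item $G/K\cong C_2^2$, say with nonzero cosets $X,Y,Z$.
\item The support of $V(-V)$ contains $X$ and is disjoint from $K$.
\item For each $c\in K^\bullet$ we can write $V=aba'b'$ with $a,b\in X$ and $a+b=c$.
\end{itemize}
A zero-sum sequence over two of the cosets $X,Y,Z$ has an even number of terms in each of them. We prove three assertions.

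\begin{enumerate}
\item[{\bf A1.}] $A$ has no term in $K$.
\item[{\bf A2.}] Every long factor of $z$ is $V$ or $-V$.
\item[{\bf A3.}] $A$ does not have terms in both $Y$ and $Z$.
\end{enumerate}

\noindent{\it Proof of} {\bf A1}. If a third factor contains $c=a+b\in K^\bullet$, then an exchange turns $V$ into $ca'b'$. The product of this atom and $-V$ is $c(-a)(-b)$ times two pairs, contradicting \eqref{gap}.

\smallskip\noindent{\it Proof of} {\bf A2}. A long factor $W\ne\pm V$ is linked to neither $V$ nor $-V$, so its terms lie in $Y\cup Z$. Hence it is a quadrangle with two terms $w_1,w_2$ in one coset, say $w_1+w_2=a+b\in K^\bullet$. Since $VW$ is pair-free, swapping $ab$ with $w_1w_2$ turns $V$ and $W$ into two quadrangles. One of them is $w_1w_2a'b'$, which is linked to $-V$ and differs from $V$. This contradicts Lemma \ref{exchange}.2.

\smallskip\noindent{\it Proof of} {\bf A3}. Let $z$ have $r$ pairs, and let $A_0$ be their product with $V(-V)$. Then $A_0$ is a product of $r+4$ pairs, and $\supp(A_0)=\supp(A)\supset X$ by {\bf A2}. Terms $w\in Y$ and $w'\in Z$ would give a triangle $T=ww'(-w-w')$ over $\supp(A_0)$, with terms in three different cosets. Replacing three of the pairs by $T$ and $-T$ gives $r+3\in\LL(A_0)$, contradicting \eqref{gap}.

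\smallskip
So we may suppose that $\supp(A)\subset X\cup Y$. Then all atoms dividing $A$ have length two or four, whence $\max\LL(A)\le2\min\LL(A)$.

\smallskip\noindent
CASE 1: $z$ has just two long factors.

Then $\max\LL(A)=|A|/2=k+2$. By the choice of $k$, we get $\LL(A)=[\min\LL(A),k]\cup\{k+2\}\in\mathcal E$.

\smallskip\noindent
CASE 2: $z$ has a third long factor, by symmetry equal to $V$.

If $V=g^2ee'$, then $V^2=g^4\cdot e^2\cdot e'^2$ contradicts \eqref{gap}. If $V=g^2h^2$, then $V^2=g^4\cdot h^4$ and $g^4$ is linked to $-V$, contradicting Lemma \ref{exchange}.2. So $\supp(V)\subset X$, and all terms from $Y$ lie in pairs of $z$.

Assume that a long atom dividing $A$ meets $Y$. Then it has two terms $w_1,w_2\in Y$, say with $w_1+w_2=a+b\in K^\bullet$, and these lie in two different pairs of $z$. The quadrangle $W=w_1w_2a'b'$ satisfies
\begin{equation}\label{swap}
V\cdot(-V)\cdot w_1(-w_1)\cdot w_2(-w_2)=W\cdot(-W)\cdot a(-a)\cdot b(-b).
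\end{equation}
In the resulting $k$-factorization, $-W$ is linked to the remaining factor $V$, although $W\ne V$. This contradicts Lemma \ref{exchange}.2.

Thus $\pm V$ are the only long atoms dividing $A$. A factorization with $j$ of them has length $|A|/2-j$, and the possible $j$ form a progression with difference $2$. For $V=g^4$ this follows from Lemma \ref{basic}.2. For $C_2^4$, the only conditions are that $j$ is at most the multiplicity in $A$ of each term of $V$ and has the same parity. Since $\max\LL(A)\le2\min\LL(A)$, we get $\LL(A)\in\mathcal P_2$.

\smallskip
2. Let $V=g^4$, or let $V$ be any quadrangle over $C_2^4$. With $K,X,Y$ as above, choose $w_1,w_2\in Y$ with nonzero sum, and let $A_3$ be the sequence in \eqref{swap}. It is also the product of the three atoms $-V$, $W$, and $(-w_1)(-w_2)ab$, so $\{3,4,6\}\subset\LL(A_3)$. Put
\[
A_2=V(-V),\qquad A_4=V(-V)W(-W),\qquad A_{m+2}=A_mA_2\quad(m\ge3).
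\]
As $A_4$ is $A_3$ times two pairs, $\{4,5,6,8\}\subset\LL(A_4)$. Adding $\{2,4\}$ repeatedly shows that $[m,2m-2]\cup\{2m\}\subset\LL(A_m)$ for all $m\ge2$. Equality holds. Indeed, $|A_m|=4m$ and all atoms dividing $A_m$ have length two or four. The length $2m-1$ would require one quadrangle and $2m-2$ pairs, which is impossible for a product of pairs. The shifts of these sets make up $\mathcal E$.
\end{proof}

\section{Sets of lengths over the four groups}\label{s5}

By Proposition \ref{intervals}, it remains to realize the sets in Theorem \ref{main} which are not intervals, and to show that there are no others. For the latter, $A$ and $k$ are as in Section \ref{s4}, and $z$ is a critical factorization of $A$.

\subsection{The system of sets of lengths of $C_3^2$}

By Lemma \ref{critical}, $z$ has two factors $U,V$ with $4\le|U|\le|V|$, and $V$ has no term in $\Sigma_2(U)$. By Lemma \ref{atoms}.2, $V$ has terms in three of the four subgroups of order three. If $U=g^2h(g-h)$, then $\Sigma_2(U)=\{\pm g,\pm(g+h)\}$ leaves only two of them. If $U=g^2h^2(g+h)$, then $G^\bullet\setminus\Sigma_2(U)=\{g,h,-g-h\}$, so the triangle $gh(-g-h)$ divides $V$. Both are impossible. Hence all sets of lengths are intervals. \qed

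\subsection{The system of sets of lengths of $C_5$}\label{c5}~

\smallskip\noindent
{\bf Step 1.} The sequences $g^\alpha(-g)^\beta$ and $g^\alpha(-g)^\beta(2g)$.

By Lemma \ref{basic}.2 and \eqref{lambda}, the sets of lengths of the former and their shifts make up $\mathcal P_3$. For the latter we have $\alpha=\beta+3+5y$ or $\beta=\alpha+2+5y$ with $y\in\N_0$, and accordingly we put $(r,t)=(\beta,2)$ or $(r,t)=(\alpha,3)$. The term $2g$ lies in $g^3(2g)$ or in $(-g)^2(2g)$, so Lemma \ref{basic}.2 gives the set of lengths $y+M$, where
\[
M=\big(1+\Lambda_5(r)\big)\cup\big(2+\Lambda_5(r-t)\big)=\{r+1,\ r+2-t,\ r-2,\ r-1-t,\ \ldots\}.
\]
Read from the top, the distances of $M$ are alternately $t-1$ and $4-t$. Write $r=5s+u$ with $u\in[0,4]$. If $u<t$, then $|M|=2s+1$ and $\min M=|M|+u$. If $u\ge t$, then $|M|=2s+2$ and $\min M=|M|+u-t$. So $M\in\mathcal M$, and the choices $u\in\{0,t\}$ realize every member of $\mathcal M$ as $y+M$.

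\smallskip\noindent
{\bf Step 2.} $A$ has one of these two forms.

We have $\Sigma_2(x^5)=\{2x\}$ and $\Sigma_2(x^3(2x))=\{\pm2x\}$, and every quadrangle meets $\{\pm2x\}$. So by Lemma \ref{critical}, $z$ has at most one quadrangle, and hence it has a pentagon $U=g^5$. Every factor $x^5$ or $x^3(2x)$ has $x=\pm g$. Indeed, $(2g)^5$ has a term in $\Sigma_2(U)$, and the other three atoms $W$ of these forms with $x=\pm2g$ have $g\in\Sigma_2(W)$.

Assume that no long factor contains $-g$. Then the long factors are among $g^5$, $g^3(2g)$, $g^2(3g)$, and $g(2g)^2$. Give $ig$ the weight $i/5$ for $i\in[1,4]$ (the $g$-norm). These four atoms have weight $1$, and every atom has weight at least $1$. So $\max\LL(B)=m$, contradicting Lemma \ref{critical}.2.

Hence some long factor $V$ is linked to $U$. It is not a triangle, so $(-g)^3\mid V$. Every triangle is linked to $U$ or $V$, so $z$ has no triangle. Nor is $(2g)(-2g)$ a factor, by \eqref{gap} and
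\[
U\cdot V\cdot(2g)(-2g)=g(-g)\cdot g(-g)\cdot g^3(2g)\cdot\big(V(-g)^{-2}(-2g)\big).
\]
So $A$ has at most one term outside $\{g,-g\}$. Replacing $g$ by $-g$ if necessary, we are done. \qed

\subsection{The system of sets of lengths of $C_2\oplus C_4$}

Every pentagon can be written as $U=g^3he$ with $e=g-h$. The elements of $\Sigma_2(U)$ are
\[
g+g=d,\qquad g+h=e',\qquad g+e=h,\qquad h+e=g.
\]

\noindent
{\bf Step 1.} The sequences $UR$ and $U(-U)R$, where $R=g^\alpha(-g)^\beta e^{2y}$ has sum zero.

An atom has an even number of terms outside $\langle g\rangle$. So, apart from the pairs $e^2$ and $h(-h)$, an atom dividing one of these sequences contains such terms only as one block $he$ or $(-h)e$. The two blocks behave like terms $g$ and $-g$, except that they must lie in different atoms. This restriction does not affect the lengths, because every factorization of $g^{\alpha+4}(-g)^{\beta+4}$ has a $g$ and a $-g$ in different factors. Hence
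\[
\LL(UR)=y+\LL\big(g^{\alpha+4}(-g)^\beta\big)\in\mathcal P_2.
\]
Distinguishing whether or not $h(-h)$ is a factor, we likewise obtain
\begin{equation}\label{c24}
\LL(U(-U)R)=y+|\alpha-\beta|/4+\Big(\big(2+\Lambda_4(r-1)\big)\cup\Lambda_4(r)\Big),
\end{equation}
where $r=\min\{\alpha,\beta\}+4$. The union is an interval if $4\nmid r$, and it equals $F_{s,4s+1}$ if $r=4s$. Together with Lemma \ref{basic}.2 and Proposition \ref{even}.2, this realizes all listed sets.

\smallskip\noindent
{\bf Step 2.} By Proposition \ref{even}.1 we may suppose that $U$ is a factor of $z$. We show that $A$ has one of the forms in Step 1.

A second pentagon in $z$ avoids $\Sigma_2(U)$, so it is $-U$ or $(-h)^3(-g)e$. The latter is excluded by
\[
U\cdot(-h)^3(-g)e=g^2(-h)^2\cdot g(-h)e\cdot(-g)he.
\]
By Lemma \ref{critical}.1, each of $U$ and $-U$ occurs at most once. Let $W$ be a quadrangle in $z$. If $W$ meets $-\Sigma_2(U)$, then by Lemma \ref{exchange}.2, $-W$ contains three terms of $U$, so $-g$ is a term of $W$. The same lemma with $S=he$ now gives $W=(-g)^4$. Otherwise $\supp(W)\subset\{g,h,e\}$, and so $\supp(W)\subset\{g,h\}$ by Lemma \ref{atoms}.3.

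Since $z$ has two linked factors of length at least four, it has a factor $V\in\{(-g)^4,-U\}$. In either case $V=S(-g)^3$ with $\sigma(S)=-g$. If a third factor contained $d$, $e'$, or $h$, an exchange would turn $U$ into $gdhe$, $g^2ee'$, or $g^2h^2$. But by Lemma \ref{exchange}.2, the only quadrangle containing $g$ that can occur with $V$ in a $k$-factorization is $g^4$.

So the factors other than $U$ and $V$ are sequences over $\{g,-g,-h,e\}$. The only triangle over this set is $g(-h)e$, which is linked to $U$. Hence these factors are among $-U$, $g^4$, $(-g)^4$, $g(-g)$, and $e^2$, as required. \qed

\subsection{The system of sets of lengths of $C_2^4$}

Let $U=PQ$ be a pentagon with $|P|=3$ and $|Q|=2$, and put $c=\sigma(P)=\sigma(Q)$.

\smallskip\noindent
{\bf Step 1.} The zero-sum sequences over $\supp(U)\cup\{c\}$.

These six elements span a space of dimension four, so exactly three nonempty subsets have sum zero. Thus the long atoms are $PQ$, $Pc$, and $Qc$. Suppose that they occur $u$, $v$, and $t$ times in a factorization. They use each term of $P$ exactly $i=u+v$ times and each term of $Q$ exactly $j=u+t$ times, and they use $c$ at least $|i-j|$ times. Cancelling a pair which occurs in every factorization merely removes a shift. After doing so as often as possible, we are therefore left with
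\[
P^pQ^qc^n,\qquad\text{where } |p-q|\le n \text{ and } p+q+n=2N \text{ is even}.
\]
Call a point $(i,j)\in[0,p]\times[0,q]$ \emph{admissible} if $i\equiv p$ and $j\equiv q \pmod 2$ and $|i-j|\le n$. These are exactly the points coming from factorizations (take $u=\min\{i,j\}$). The length of such a factorization is
\[
u+v+t+\tfrac32(p-i)+(q-j)+\tfrac12(n-v-t)=N+(p-i)+\tfrac12(q-j).
\]
Let $L$ be the set of these numbers. Its minimum $N$ is attained at $(p,q)$.

\smallskip\noindent
CASE 1: $n=0$.

Then $p=q=N$ and $i=j$, so $L=N+3\cdot[0,\lfloor N/2\rfloor]$. The shifts of these sets make up $\mathcal P_3$.

\smallskip\noindent
CASE 2: $n=1$.

There is one admissible point for each value $i+j=2N-1,2N-3,\ldots,1$. Each arises from the preceding one by subtracting $2$ from the larger coordinate, which is alternately $i$ and $j$. So $|L|=N$, and the distances alternate between $2$ and $1$. They begin with $2$ if $p>q$ and with $1$ if $p<q$. The shifts of these sets make up $\mathcal M$.

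\smallskip\noindent
CASE 3: $q\le1$.

Then $j=q$, so $L$ is a progression with difference $2$. Since $\max L\le N+p\le2N$, it lies in $\mathcal P_2$. For $q=0$ and $p=n=2s$ we get $2s+2\cdot[0,s]$.

\smallskip\noindent
CASE 4: $n\ge2$ and $q\ge2$.

The maximum of $L$ is attained at the admissible point with $i,j\le1$. From any other admissible point we try to move to $(i,j-2)$ or to $(i-2,j+2)$; both moves increase the length by one. If $j\le1$, then $i\ge2$, and the second move is possible because $j+2\le q$ and $i-j\ge 4-n$ (by parity). If $j\ge2$, then the first move is possible unless $i-j=n$, and in that case the second is possible unless $j=q$. So both moves fail only at $(q+n,q)$, and $L$ is an interval unless $p=q+n$.

Let $p=q+n$, and write $N=p=2s+y$ with $y\in\{0,1\}$. Then $(p-2,q)$ is admissible and $(p,q-2)$ is not, so
\[
L=\{N\}\cup\big[N+2,\ N+2s+\lfloor q/2\rfloor\big]=y+F_{s,\ell}\qquad\text{with }\ell=4s+\lfloor q/2\rfloor.
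\]
Since $2\le q\le N-2$, we have $4s<\ell<5s$. Every such $F_{s,\ell}$ is obtained from $p=2s$, $q=2(\ell-4s)$, and $n=p-q$.

\smallskip
Together with Proposition \ref{even}.2, this realizes all listed sets.

\smallskip\noindent
{\bf Step 2.} By Proposition \ref{even}.1 we may suppose that $z$ has a pentagon $U$. By Lemma \ref{atoms}.4, each $c\in G^\bullet\setminus\supp(U)$ is the sum of two terms $a,b$ of $U$, and we put $U_c=U(ab)^{-1}c$. In view of Step 1, it suffices to show that $\supp(A)$ contains at most one such element. Suppose that it contains at least one.

By Lemma \ref{critical}, $z$ has a second factor $V$ with $|V|\ge4$, and if $V$ is a pentagon, then $V=U$. In that case a third factor has a term outside $\supp(U)$, and an exchange turns $V$ into a quadrangle. So some $k$-factorization contains $U$ and a quadrangle $V$. As $V\nmid U$, it has a term $c\notin\supp(U)$, and $V=U_c$ by Lemma \ref{exchange}.2.

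If a third factor has a term $c'\notin\supp(U)$, then an exchange turns $U$ into $U_{c'}$. Each of the quadrangles $U_c$ and $U_{c'}$ contains three of the five terms of $U$, so they are linked. By Lemma \ref{exchange}.2 they are equal, whence $c'=c$. This completes the proof of Theorem \ref{main}. \qed

\begin{thebibliography}{9}

\bibitem{GHZ} A.~Geroldinger, B.~Hackl, and Q.~Zhong, \emph{The system of length sets of transfer Krull monoids over $C_3\oplus C_3\oplus C_3$}, arXiv:2611.21699.

\bibitem{GHK} A.~Geroldinger and F.~Halter-Koch, \emph{Non-Unique Factorizations. Algebraic, Combinatorial and Analytic Theory}, Pure and Applied Mathematics 278, Chapman \& Hall/CRC, 2006.

\bibitem{GS16} A.~Geroldinger and W.~A. Schmid, \emph{The system of sets of lengths in Krull monoids under set addition}, Rev. Mat. Iberoam. \textbf{32} (2016), 571--588.

\bibitem{GS19} A.~Geroldinger and W.~A. Schmid, \emph{A characterization of class groups via sets of lengths}, arXiv:1503.04679.

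\bibitem{GS21} A.~Geroldinger and W.~A. Schmid, \emph{A characterization of Krull monoids for which sets of lengths are (almost) arithmetical progressions}, arXiv:1901.03506.

\bibitem{GSZ} A.~Geroldinger, W.~A. Schmid, and Q.~Zhong, \emph{Systems of sets of lengths: transfer Krull monoids versus weakly Krull monoids}, in: Rings, Polynomials, and Modules, Springer, 2017; arXiv:1606.05063.

\end{thebibliography}

\end{document}
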